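\documentclass{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{On the Grushin operator and one-dimensional estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beckner's sharp Sobolev inequality for the Grushin operator in the plane is proved by elementary means. The argument uses one reflection of the partial Fourier transform and two estimates on the line.
\end{abstract}

\maketitle

The Grushin operator $\Delta_G=\partial_t^2+4t^2\partial_x^2$ on $\R^2$ has Dirichlet form
\[
E(f)=\int_{\R^2}\big(|f_t|^2+4t^2|f_x|^2\big)\,dx\,dt .
\]
Beckner \cite{Be} found the best constant in its Sobolev inequality. His proof uses symmetric decreasing rearrangement, first in Euclidean variables and then on the hyperbolic plane, and ends with the sharp Sobolev inequality on $S^2$. This note gives a proof whose only tools are Plancherel's identity, H\"older's inequality and one-variable calculus.

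Since the inequality fails for constants, a condition at infinity is implicit in \cite{Be}. Call $f\in H^1_{\rm loc}(\R^2)$ \emph{admissible} if the set $\{|f|>\ep\}$ has finite measure for every $\ep>0$. In particular, a $C^1$ function is admissible if it lies in $L^6$ or tends to zero at infinity.

\begin{theorem}[Beckner]
For admissible $f$
\begin{equation}\label{main}
\|f\|_{L^6(\R^2)}^2\le \pi^{-2/3}E(f).
\end{equation}
Equality holds for $U=[(1+t^2)^2+x^2]^{-1/4}$, so the constant is sharp.
\end{theorem}

This will be deduced from an estimate on the half-plane. Write $E_+$ and $E_-$ for the parts of $E$ coming from $t>0$ and $t<0$.

\begin{theorem}
For admissible $f$
\begin{equation}\label{half}
\int_{t>0}|f|^6\,dx\,dt\le \frac4{\pi^2}\,E_+(f)^3 .
\end{equation}
\end{theorem}

No boundary condition is imposed at $t=0$. By the routine approximation recorded in the Appendix, it is enough to prove each inequality for real $f\in C_c^\infty(\R^2)$.

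Applying \eqref{half} on both sides of the line $t=0$ gives \eqref{main} when that line bisects the mass $\int |f|^6$. The first task is to arrange this. As in \cite{Be}, we work with the modulus of the Fourier transform in $x$ and use that the exponent $6$ is even. In place of symmetrization we make a single two-point rearrangement, or polarization (see \cite{BT,BS}), about a suitably chosen point.

\begin{proof}[Proof of Theorem 1]
Let $f\in C_c^\infty(\R^2)$ be real and vanish for $|t|\ge T$. Put
\[
\hat f(\xi,t)=\int_\R e^{-2\pi i\xi x}f(x,t)\,dx,\qquad \phi=|\hat f| .
\]
For $0\le c\le T$ write $t^*=2c-t$, and note that $|t|\le|t^*|$ when $t\le c$. Define
\[
\phi_c(\xi,t)=
\begin{cases}
\max\{\phi(\xi,t),\phi(\xi,t^*)\}, & t\le c,\\
\min\{\phi(\xi,t),\phi(\xi,t^*)\}, & t\ge c.
\end{cases}
\]
Then $\phi_T=\phi$. Each $\phi_c$ is even in $\xi$, Lipschitz in $t$, zero for $|t|\ge T$, and satisfies $\phi_c+|\partial_t\phi_c|\le C(1+\xi^2)^{-1}$ with $C$ independent of $c$. So $\phi_c=\hat g_c$ for a real function $g_c\in H^1(\R^2)$. We claim that
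\begin{equation}\label{compare}
E(g_c)\le E(f),\qquad \|g_c\|_6\ge\|f\|_6 .
\end{equation}
For $g=f$ or $g=g_c$, Plancherel's identity and the convolution theorem give
\begin{align}
E(g)&=\int_{\R^2}\big(|\partial_t\hat g|^2+16\pi^2t^2\xi^2|\hat g|^2\big)\,d\xi\,dt,\label{energy}\\
\int_\R g(x,t)^6\,dx&=\int_{\R^5}\prod_{j=1}^6\hat g(\xi_j,t)\,d\xi_1\cdots d\xi_5,
\qquad \xi_6=-(\xi_1+\dots+\xi_5).\label{mass}
\end{align}
Passing from $\hat f$ to $\phi$ does not increase \eqref{energy} and does not decrease \eqref{mass}. To pass from $\phi$ to $\phi_c$, group each $t<c$ with $t^*$. If the values of $\phi$ at these two points are written $\sigma\pm\delta$, with $\sigma\ge0$, then those of $\phi_c$ are $\sigma\pm|\delta|$. The sum of the squares of the two $t$-derivatives is $2\sigma_t^2+2\delta_t^2$ almost everywhere, for $\phi$ and $\phi_c$ alike. The term with weight $t^2$ does not increase, because the larger value is placed where the weight is smaller. Finally,
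\[
\prod_{j=1}^6(\sigma_j+\delta_j)+\prod_{j=1}^6(\sigma_j-\delta_j)
\]
is a polynomial in the $\sigma_j$ and $\delta_j$ with non-negative coefficients, so it does not decrease when each $\delta_j$ is replaced by $|\delta_j|$. Integration proves \eqref{compare}.

Now consider
\[
D(c)=\int_{t>0}g_c^6\,dx\,dt-\int_{t<0}g_c^6\,dx\,dt ,
\]
which is continuous in $c$ by \eqref{mass} and dominated convergence. Since $\phi_0(\xi,t)\le\phi_0(\xi,-t)$ for $t>0$, formula \eqref{mass} shows that $D(0)\le0$. Since $\phi_T=\phi$, replacing $f(x,t)$ by $f(x,-t)$ reverses the sign of $D(T)$, so we may assume $D(T)\ge0$. Hence $D(c)=0$ for some $c$. For this $c$, Theorem 2 applied to $g_c(x,\pm t)$ gives $E_\pm(g_c)\ge\frac12\pi^{2/3}\|g_c\|_6^2$. Adding these and using \eqref{compare} yields \eqref{main}.

For the function $U$, direct calculation gives
\[
U_t^2+4t^2U_x^2=t^2U^6,\qquad \int_\R U^6\,dx=\frac{2}{(1+t^2)^2}.
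\]
Therefore $E(U)=\|U\|_6^6=\pi$, which is equality in \eqref{main}.
\end{proof}

Theorem 2 is proved by estimating how fast the mass on the line $t=\text{const}$ can change with $t$. This requires one case of an inequality of Sz.-Nagy \cite{Na}, whose classical proof is included.

\begin{lemma}
For real $h\in C_c^1(\R)$ let $m=\int h^6$, $q=\int h^{10}$ and $b=\int (h')^2$. Then
\begin{equation}\label{nagy}
q^2\le \tfrac43\,m^3\,b .
\end{equation}
\end{lemma}

\begin{proof}
Assume $A=\max|h|>0$. The $C^1$ function $(A^4-h^4)^{3/2}$ equals $A^6$ near $\pm\infty$ and vanishes somewhere, so its total variation is at least $2A^6$. By the Cauchy--Schwarz inequality,
\[
2A^6\le 6\int_\R|h'|\,|h|^3\sqrt{A^4-h^4}\,dx\le 6\sqrt{b\,(A^4m-q)} .
\]
Hence
\[
q\le A^4m-\frac{A^{12}}{9b}\le\max_{s\ge0}\Big(sm-\frac{s^3}{9b}\Big)=\frac23\,m\sqrt{3mb}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem 2]
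Let $f\in C_c^\infty(\R^2)$ be real. For $t\ge0$ let $m(t),q(t),b(t)$ be the integrals in the Lemma for $h=f(\cdot,t)$, and put
\[
a(t)=\int_\R f_t^2\,dx,\qquad e=a+4t^2b,\qquad v=\sqrt m .
\]
We may assume that $f$ is not identically zero on $t>0$, and multiply it by a constant so that $\int_0^\infty m\,dt=\pi/2$. Then \eqref{half} is the assertion that $E_+(f)=\int_0^\infty e\,dt\ge\pi/2$.

The function $v$ is the cube of the Lipschitz function $t\mapsto\|f(\cdot,t)\|_6$. So $v$ is Lipschitz, and $v'=0$ where $m=0$. Where $m>0$ we have $vv'=3\int f^5f_t\,dx$, so $m(v')^2\le 9qa$ by Cauchy--Schwarz. Squaring, and using \eqref{nagy} and the arithmetic-geometric mean inequality, we obtain
\begin{equation}\label{key}
t^2(v')^4\le 108\,m\cdot\frac a2\cdot\frac a2\cdot4t^2b\le 4\,m\,e^3 .
\end{equation}

Next compare $m$ with the corresponding function $2(1+t^2)^{-2}$ for $U$, which also has integral $\pi/2$ over $t>0$. Let $L=\sup\{t:m(t)>0\}$ and define $r(t)$ for $0\le t<L$ by
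\[
\int_0^t m(\tau)\,d\tau=\int_0^{r(t)}\frac{2\,ds}{(1+s^2)^2}.
\]
Then $r$ is $C^1$ and non-decreasing, runs from $0$ to $\infty$, and satisfies $m=2r'(1+r^2)^{-2}$. Consequently
\[
\int_0^L v\sqrt{r'}\,dt=\int_0^\infty\frac{\sqrt2\,ds}{1+s^2}=\frac{\pi}{\sqrt2},
\qquad
\int_0^L m\,r^2\,dt=\int_0^\infty\frac{2s^2\,ds}{(1+s^2)^2}=\frac\pi2 .
\]
Since $v(L)=0$, we have $v(\tau)\le\int_\tau^L|v'|\,dt$. Use in turn Tonelli's theorem, Cauchy--Schwarz, \eqref{key} and H\"older's inequality:
\begin{align*}
\frac\pi{\sqrt2}
&\le\int_0^L|v'(t)|\int_0^t\sqrt{r'(\tau)}\,d\tau\,dt
\le\int_0^L|v'(t)|\sqrt{t\,r(t)}\,dt\\
&\le\sqrt2\int_0^L(m\,r^2)^{1/4}e^{3/4}\,dt
\le\sqrt2\,\Big(\frac\pi2\Big)^{1/4}E_+(f)^{3/4}.
\end{align*}
Thus $E_+(f)\ge\pi/2$.
\end{proof}

The constant survives because every step of this proof is an equality for $U$. Indeed, $U_t=-t(1+t^2)U^5$ is proportional to $U^5$ on each line, and $U(\cdot,t)$ gives equality in \eqref{nagy}. Moreover $a=2\cdot4t^2b$ and $r(t)=t$.

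Theorem 2 itself is known. The substitution $y=t^2$, $f=y^{-1/4}F$ turns it into the hyperbolic estimate (2) of \cite{Be}. It also belongs to the family of weighted half-space inequalities that Dou, Sun, Wang and Zhu \cite{DSWZ} treat by concentration-compactness, moving spheres and uniqueness for an ordinary differential equation. To remove the symmetry assumption in $t$, they use Beckner's Fourier rearrangement.

Among the ingredients above, the integration that follows \eqref{key} amounts to a case of Bliss's inequality \cite{Bl}. The change of variable $r$ is the one-dimensional form of the transport method of Cordero-Erausquin, Nazaret and Villani \cite{CNV}. Slicing also gives Grushin inequalities without sharp constants, as in Esfahani \cite{Es}, where the $L^2$ norm of the slices is used. That norm is infinite for $U$, and the $L^6$ and $L^{10}$ norms take its place here. What appears to be new is the lossless estimate \eqref{key}, together with the balancing of mass by one reflection. The other results of \cite{Be}, including its inequality on $\R^3$, are not considered here.

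\section*{Appendix}

We check that \eqref{main} and \eqref{half} extend from real test functions to admissible functions. Let $\mathcal E$ denote $E$ or $E_+$ accordingly, and let $f$ be admissible with $\mathcal E(f)<\infty$. The truncations
\[
f_\ep=\min\{(|f|-\ep)_+,\,1/\ep\}
\]
lie in $L^2\cap H^1_{\rm loc}$, satisfy $\mathcal E(f_\ep)\le\mathcal E(f)$, and increase to $|f|$ as $\ep\downarrow0$. By monotone convergence we may therefore assume that $f$ is real and in $L^2$.

Take a real $\chi\in C_c^\infty(\R^2)$ equal to $1$ near the origin, and set $\chi_n(x,t)=\chi(x/n^2,t/n)$. Then
\[
(\partial_t\chi_n)^2+4t^2(\partial_x\chi_n)^2\le Cn^{-2},
\]
so $\mathcal E(f-\chi_nf)\to0$ by the product rule and dominated convergence. Each $\chi_nf$ is a compactly supported $H^1$ function. Mollifying gives real $f_n\in C_c^\infty(\R^2)$ with $\mathcal E(f-f_n)\to0$ and $f_n\to f$ in $L^2$. A subsequence converges almost everywhere, and Fatou's lemma carries the inequality from $f_n$ to $f$.

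\end{document}
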